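\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Rnp}{\mathbb{R}^n_+}
\newcommand{\eps}{\varepsilon}
\newcommand{\uu}{\underline u}
\newcommand{\vv}{\underline v}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Lane-Emden system in the half-space]{Unconditional Liouville theorems for the\\ Lane-Emden system in the half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Dirichlet problem for the Lane-Emden system in the three-dimensional half-space has no positive classical solution, whatever the exponents $p,q>1$. In every dimension, the same holds on the critical hyperbola and in an explicit supercritical region, which does not depend on the dimension and contains all pairs with $5<q\le p\le 5q$. No boundedness, monotonicity, stability or growth condition is imposed.
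\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

This paper deals with the problem
\begin{equation}\label{P}
-\Delta u=v^p,\quad -\Delta v=u^q\quad\hbox{in }\Rnp,\qquad u=v=0\quad\hbox{on }\partial\Rnp,
\end{equation}
where $\Rnp=\{x=(x',x_n):x_n>0\}$ and $p,q>1$. Unless stated otherwise, solutions are positive and belong to $C^2(\Rnp)\cap C(\overline{\Rnp})$. The scaling exponents are
$$\alpha=\frac{2(p+1)}{pq-1},\qquad \beta=\frac{2(q+1)}{pq-1},\qquad k=\alpha+\beta+2 .$$
They satisfy $p\beta=\alpha+2$, $q\alpha=\beta+2$ and $\frac1{p+1}+\frac1{q+1}=1-\frac2k$.

We begin with the system
\begin{equation}\label{LE}
-\Delta u=v^p,\qquad -\Delta v=u^q
\end{equation}
in the whole space. The dividing line is the critical hyperbola $k=n$, which meets the diagonal at $p=q=p_S:=(n+2)/(n-2)$. Radial solutions exist on and above it, that is, for $k\le n$ \cite{SZ98}. Nonexistence for $k>n$ is the Lane-Emden conjecture. It was proved for the scalar equation in \cite{GS}, for $n=3$ in \cite{SZ96,PQS} and for $n=4$ in \cite{So09}, and a proof in all dimensions appears in the recent preprint \cite{OA}. The solutions for $k=n$ were then classified in \cite{GHPY}.

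In the half-space, the scalar equation $-\Delta u=u^p$ has no solution if $p\le p_S$ \cite{GS2}. After the contributions \cite{Dancer,Farina}, bounded solutions were ruled out for all $p>1$ in \cite{CLZ}. This was extended in \cite{DSS} to solutions that are monotone in $x_n$ or bounded on finite strips, and in \cite{DFT} to solutions that are stable outside a compact set.

For \eqref{P}, bounded solutions were studied in \cite{BiMi,Cowan} and excluded for all $p,q>1$ in \cite{CLZ}. Li and Souplet \cite{LS} weakened the assumption to boundedness on finite strips, and later to monotonicity in $x_n$ \cite{LS2}. Cheng, Huang and Zou \cite{CHZ} only require stability outside a compact set. Much less is available if nothing is assumed on the solution. Nonexistence is known for $p,q\le p_S$ \cite{RZ}, and for $k>n$ it follows from \cite[Theorem 4.2]{PQS} and \cite{OA}. For $p\ne q$, these results do not reach any pair on or above the hyperbola. The difficulty is that a solution might concentrate at points which approach the boundary and escape to infinity. The moving plane method cannot then be started.

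\subsection{Main results}

The first result settles the question in dimension three.

\begin{theorem}\label{T1}
Let $n\le3$ and $p,q>1$. Then problem \eqref{P} has no positive classical solution.
\end{theorem}

It is a consequence of the following theorem, valid in all dimensions.

\begin{theorem}\label{T2}
Let $n\ge3$ and $p,q>1$. Problem \eqref{P} has no positive classical solution in each of the following cases:
\begin{itemize}
\item[(a)] $(p,q)$ lies on the critical hyperbola;
\item[(b)] $\max(\alpha,\beta)>n-3$;
\item[(c)] $\displaystyle \frac3{p+1}+\frac3{q+1}+\frac{p+q+2}{2\sqrt{(p+1)(q+1)}}<2$.
\end{itemize}
\end{theorem}

Condition (c) does not involve $n$. It holds whenever $5<q\le p\le5q$, and it implies $k<3$. Condition (b) holds for all exponents if $n=3$, and for $\min(p,q)\le2$ if $n=4$. For $n\ge4$, the theorem does not decide the supercritical pairs that satisfy neither (b) nor (c).

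\subsection{Plan of the proof}

From now on $n\ge3$, and constants depend only on $n,p,q$ unless otherwise indicated. By symmetry we assume $p\ge q$, hence $\alpha\ge\beta$. The rescaling $(u,v)\mapsto(r^\alpha u(x_0+r\,\cdot),r^\beta v(x_0+r\,\cdot))$ preserves \eqref{LE} and will be used freely. We set $\uu=\inf_{B_1}u$, $\vv=\inf_{B_1}v$ and
$$M=u^{1/\alpha}+v^{1/\beta},\qquad m(x,r)=r\Big(\fint_{B_r(x)}u\Big)^{1/\alpha}+r\Big(\fint_{B_r(x)}v\Big)^{1/\beta}.$$
Theorem \ref{T2} is divided into five propositions. The first three give cases (a) and (b).

\begin{proposition}\label{PA}
Let $\alpha>n-3$ and $k\ne n$. Every solution of \eqref{LE} in $B_4$ satisfies
$$\int_{B_1}\big(|\nabla u||\nabla v|+u^{q+1}+v^{p+1}\big)\le C\,\uu\,\vv .$$
\end{proposition}

\begin{proposition}\label{PB}
Let $k=n$. There exist $A>0$ and $\eps_1\in(0,1/4)$ such that every solution of \eqref{LE} in $B_1$ satisfies
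$$|x-y|\min\{M(x),M(y)\}<A,\qquad x,y\in B_{\eps_1}.$$
\end{proposition}

\begin{proposition}\label{PC}
Under the assumptions of Proposition \ref{PA} or of Proposition \ref{PB}, problem \eqref{P} has no solution.
\end{proposition}

The other two give case (c). Proposition \ref{PD} is a universal energy bound and an $\eps$-regularity theorem for arbitrary local solutions, and may be of independent interest.

\begin{proposition}\label{PD}
Assume \textup{(c)}. There exist $C,\eps_0>0$ such that every solution of \eqref{LE} in $B_{20}$ satisfies
\begin{gather}
\int_{B_1}(u^{q+1}+v^{p+1})\le C,\label{E}\\
m(0,1)\le\eps_0\ \Longrightarrow\ M(0)\le1.\label{R}
\end{gather}
\end{proposition}

\begin{proposition}\label{PE}
Let $n\ge4$ and $\alpha<1$, and suppose that \eqref{E} and \eqref{R} hold for all solutions in $B_{20}$. Then problem \eqref{P} has no solution.
\end{proposition}

We now describe the ideas and their origin. Two features of the scalar supercritical theory are missing when $p\ne q$. The energy density $\nabla u\cdot\nabla v$ has no sign, and no analogue of the monotonicity formula used in \cite{Pac} seems to be available.

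\begin{itemize}
\item[$\bullet$] Proposition \ref{PA} is a local and homogeneous form of the argument on spheres of \cite{SZ96,So09}. Proposition \ref{PB} follows the pattern of the analysis of isolated blow-up points for the Yamabe equation (see \cite{LZ}), and uses \cite{GHPY}.

\item[$\bullet$] Proposition \ref{PC} rests on the Rellich identity for vertical translations, as in \cite{EL}. The new point is that the energy near the boundary is controlled by the boundary flux itself, so that no decay has to be assumed.

\item[$\bullet$] For Proposition \ref{PD}, a logarithmic multiplier shows that the stress tensor, up to its sign and a divergence, has positive trace on all three-dimensional subspaces. Its rank is thus at least $n-2$. By a principle of \cite{ADHR}, of which we prove a quantitative version with the heat flow, the energy cannot concentrate on sets of dimension less than $n-2$. Potential theory shows that these are the only sets where it could concentrate.

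\item[$\bullet$] For Proposition \ref{PE}, we cut the superlevel sets of $v^p$ and $u^q$ into vertical intervals and compare their midpoints. This device is taken from \cite{OA} (see also \cite{GHPY}, and \cite{Brock} for the related continuous symmetrization). Here it replaces the moving planes: the low intervals are pushed upwards both by the boundary and by the high ones. A counting argument then reduces the problem to monotone, possibly singular, limits. These are shown to be smooth by means of a Schur test, a tool used for \eqref{P} in \cite{LS2}, and the theorem of \cite{LS2} applies.
\end{itemize}

Section 2 collects some auxiliary results. Propositions \ref{PA}--\ref{PE} are proved in Sections 3--7 respectively, and the theorems in Section 8.

\section{Auxiliary results}

Let $\Gamma$ be the Newtonian kernel. If $R\ge1$, $1\le s<n/(n-2)$ and $w\ge0$ is superharmonic in $B_{4R}$, the weak Harnack inequality \cite[Theorem 8.18]{GT} and a test function argument give
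\begin{equation}\label{WH}
\|w\|_{L^s(B_{3R})}+\int_{B_{3R}}(-\Delta w)\le C(R,s)\inf_{B_1}w .
\end{equation}
For a solution of \eqref{LE} in $B_4$, this yields $\vv^p\le C\uu$ and $\uu^q\le C\vv$. Since $pq>1$, we obtain
\begin{equation}\label{univ}
\uu+\vv+m(0,1)+\int_{B_3}(u^q+v^p)\le C .
\end{equation}
The \emph{normalized pair} $(U,V)=(u/\uu,v/\vv)$ solves
\begin{equation}\label{N}
-\Delta U=aV^p,\qquad -\Delta V=bU^q,
\end{equation}
where $a=\vv^p/\uu\le C$, $b=\uu^q/\vv\le C$ and $ab^p=\uu^{pq-1}$. By \eqref{WH}, the functions $U,V,\Delta U,\Delta V$ are bounded in $L^1(B_3)$.

We shall use the standard \emph{iteration lemma} \cite[Lemma 6.1]{Giu}: if $E\ge0$ is bounded on $[s_0,s_1]$ and $E(s)\le\frac12E(s')+C(s'-s)^{-N}$ for all $s<s'$, then $E(s_0)\le C'(C,N,s_1-s_0)$.

\begin{lemma}\label{Har}
Let $(u,v)$ solve \eqref{LE} in $B_4$ with $M\le K$. Then
$$u+|\nabla u|+v^p\le C(K)\,\uu,\qquad v+|\nabla v|+u^q\le C(K)\,\vv\qquad\hbox{in }B_1.$$
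\end{lemma}

\begin{proof}
Let $X(s)=\sup_{B_s}U$ and $Y(s)=\sup_{B_s}V$. For $s+2h\le3$, the mean value formula on balls of radius $h$ gives
$$X(s)\le Ch^{-n}+Ch^2aY(s+h)^p,\qquad Y(s+h)\le Ch^{-n}+Ch^2bX(s+2h)^q.$$
Since $ab^pX^{pq-1}\le(\sup u)^{pq-1}\le C(K)$, it follows that
$$X(s)\le Ch^{-np}+C(K)h^{2+2p}X(s+2h).$$
Taking $h$ small, the iteration lemma gives $X(5/2)\le C(K)$, and then $Y(2)\le C(K)$. The remaining bounds follow from \eqref{N} and gradient estimates.
\end{proof}

For any $a,b\ge0$, the stress tensor of a solution of \eqref{N},
$$T=\nabla U\otimes\nabla V+\nabla V\otimes\nabla U+\Big(\frac{aV^{p+1}}{p+1}+\frac{bU^{q+1}}{q+1}-\nabla U\cdot\nabla V\Big)I,$$
is divergence free. With $\theta_1=\frac n{p+1}+\frac nk-1$ and $\theta_2=\frac n{q+1}+\frac nk-1$, we have the Rellich-Pohozaev identity \cite{Mit}
\begin{equation}\label{Poh}
\dv\big(Tx+\theta_1V\nabla U+\theta_2U\nabla V\big)=\Big(1-\frac nk\Big)\big(aV^{p+1}+bU^{q+1}\big).
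\end{equation}
We denote by $\mathcal P(r)$ the outward flux of this vector field through $\partial B_r$. If $k=n$, then $\theta_1=\beta$ and $\theta_2=\alpha$. In Sections 5 and 6, $T$ is the tensor of $(u,v)$ itself, with $a=b=1$.

\section{Estimates on spheres: proof of Proposition \ref{PA}}

We have $\frac{p+1}{p(q+1)}=\frac\alpha{\alpha+2}>\frac{n-3}{n-1}$. We can therefore take $s_2=\frac1{q+1}$ and fix $0<s_1<\frac1{p(q+1)}$ such that
\begin{equation}\label{s12}
s_1+s_2>1-\frac2{n-1}.
\end{equation}
Note that $s_1<\frac1{p+1}$ and $\vartheta:=ps_1+qs_2<1$. Set $m_i=1/(1-s_i)$ and, for the normalized pair,
$$E(r)=\int_{B_r}(aV^{p+1}+bU^{q+1}).$$

Let $1\le r<r'\le2$. Since $|\Delta U|^{1+1/p}\le CaV^{p+1}$, interpolation with the $L^1$ bound gives $\|\Delta U\|_{L^{m_1}(B_{r'})}\le CE(r')^{ps_1}$. Likewise, $\|\Delta V\|_{L^{m_2}(B_{r'})}\le CE(r')^{qs_2}$. By interior estimates and Fubini's theorem, there is a sphere $S=\partial B_\rho$, with $r<\rho<r'$, such that
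$$\Big(\sum_{j\le2}\|D^jU\|_{L^{m_1}(S)}\Big)\Big(\sum_{j\le2}\|D^jV\|_{L^{m_2}(S)}\Big)\le C(r'-r)^{-N}(1+E(r'))^\vartheta .$$
By \eqref{s12} and the Sobolev inequalities in dimension $n-1$, we have $W^{2,m_1}(S)\subset L^{m_2'}(S)$ and $W^{2,m_2}(S)\subset L^{m_1'}(S)$. Moreover, $W^{1,m_1}(S)\subset L^s(S)$ and $W^{1,m_2}(S)\subset L^{s'}(S)$ for some $s\in(1,\infty)$. Writing $aV^{p+1}=V|\Delta U|$ and $bU^{q+1}=U|\Delta V|$, we see from H\"older's inequality that every term of $\mathcal P(\rho)$ is controlled by the above product. As $k\ne n$, identity \eqref{Poh} gives
$$E(r)\le C(r'-r)^{-N}(1+E(r'))^\vartheta\le\tfrac12E(r')+C(r'-r)^{-N'}.$$
Hence $E(3/2)\le C$ by the iteration lemma.

It remains to estimate the gradients. Let $F$ and $H$ be the restrictions of $-\Delta U$ and $-\Delta V$ to $B_{3/2}$, extended by zero. In $B_1$ we have $|\nabla U|\le C+C|x|^{1-n}*F$ and $|\nabla V|\le C+C|x|^{1-n}*H$. Since $|x|^{1-n}*|x|^{1-n}=c\,\Gamma$, and $\Gamma*H\le CV$ in $B_{3/2}$, we get
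$$\int_{B_1}|\nabla U||\nabla V|\le C+C\int F\,(\Gamma*H)\le C+CE(3/2)\le C.$$
Multiplying by $\uu\,\vv$ completes the proof. \qed

\section{Concentration on the hyperbola: proof of Proposition \ref{PB}}

In this section $k=n$, so that $\alpha+\beta=n-2$ and $p\ge p_S>n/(n-2)$. By \cite[Theorem 1.1]{GHPY}, all solutions of \eqref{LE} in $\Rn$ are translations and dilations of one radially decreasing pair $(u_*,v_*)\in L^{q+1}\times L^{p+1}$. Monotonicity and integrability imply that $|x|M_*(x)$ is bounded and tends to $0$ at infinity. We fix $A>2\sup|x|M_*(x)$ and call $(x,y)$ an \emph{$A$-pair} if $|x-y|\min\{M(x),M(y)\}\ge A$. Entire solutions have no $A$-pairs.

\begin{lemma}\label{neck}
Let $(u_j,v_j)$ solve \eqref{LE} in $B_{R_j}$, with $R_j\to\infty$, $|x|M_j\le A$ in $B_2$ and $\uu_j\to0$. Along a subsequence, the normalized pairs converge in $L^1_{loc}(\Rn)$ to a pair $(U,V)$. If $U$ is unbounded near $0$, then $U=c_1|x|^{2-n}$ for some $c_1>0$.
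\end{lemma}

\begin{proof}
By \eqref{WH}, we may assume that the normalized pairs converge in $L^1_{loc}$ and a.e.\ to positive superharmonic functions $U,V$. We may also assume that $(a_j,b_j)\to(a,b)$, and then $ab=0$. Fatou's lemma gives $-\Delta U\ge aV^p$ and $-\Delta V\ge bU^q$ in $\Rn$. By Lemma \ref{Har}, the convergence holds in $C^1_{loc}(B_2\setminus\{0\})$. Thus \eqref{N} holds in that set, and $\mathcal P(r)=0$ for $0<r<1$ by \eqref{Poh}.

If $a>0$, then $b=0$ and $V$ is harmonic in $B_2\setminus\{0\}$. Since $V^p\in L^1_{loc}$ and $p>n/(n-2)$, its singularity is removable. So $aV^p$ is bounded near $0$ in all cases. By the Riesz decomposition,
$$U=U_0+\phi,\qquad U_0=c_1|x|^{2-n},$$
where $\phi\ge0$ is superharmonic in $\Rn$ and $C^1$ near $0$. We have $c_1>0$ because $U$ is unbounded.

Let $V_0=\Gamma*(bU_0^q)\le V$. If $b>0$, this forces $2<q(n-2)<n$ and $V_0=c|x|^{2-q(n-2)}$. We write
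$$V=V_0+c_2|x|^{2-n}+\psi,$$
with $c_2\ge0$, $\psi\ge0$ and $-\Delta\psi\ge b(U^q-U_0^q)$, equality holding in $B_2$. The right-hand side is $O(|x|^{-s})$ near $0$ for some $s<2$. Hence $\psi$ is continuous at $0$ and $|x||\nabla\psi|\to0$ as $x\to0$.

We insert these decompositions into $\mathcal P(r)$. The contribution of $(U_0,V_0)$ vanishes. Indeed, it is constant by \eqref{Poh} with $a=0$, and it is homogeneous of degree $2-q(n-2)\neq0$ if $b>0$. The cross terms between $U_0$ and $|x|^{2-n}$ cancel because $\alpha+\beta=n-2$. If $b>0$, the cross terms between $\phi$ and $V_0$, and the term containing $U^{q+1}-U_0^{q+1}$, are $O(r^{n-q(n-2)})$. Letting $r\to0$, we are left with
$$\beta c_1\psi(0)+\alpha c_2\phi(0)=0.$$
Thus $\psi\equiv0$. If $\phi\not\equiv0$, then $\phi>0$, so $c_2=0$ and $b=0$. This gives $V\equiv0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PB}]
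\textbf{Step 1.} \textit{Selection.} Suppose that for each large $j$ there is a solution in $B_1$ with an $A$-pair in $B_{1/j}$. Among its $A$-pairs in $\overline B_{1/2}$, choose one that maximizes $(\frac12-\max(|x|,|y|))/|x-y|$. After rescaling, we obtain solutions in $B_{R_j}$, $R_j\to\infty$, that have an $A$-pair $(0,e_j)$ with $|e_j|=1$, and no $A$-pair with $|x-y|<1/2$.

If $z_j\to z$ and $M_j(z_j)\to\infty$, it follows that $M_j$ is locally bounded in $B_{1/2}(z)\setminus\{z\}$. A diagonal argument therefore gives a subsequence and a discrete set $Z$ with the following properties. The functions $M_j$ are locally bounded outside $Z$. For $z\in Z$, the maximum points $z_j$ of $M_j$ in $\overline B_{1/4}(z)$ satisfy
$$z_j\to z,\qquad \lambda_j:=1/M_j(z_j)\to0,\qquad |x-z_j|M_j(x)\le A\quad\hbox{in }B_{1/5}(z_j).$$
The set $Z$ is not empty, since otherwise the limit would be an entire solution with an $A$-pair.

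\textbf{Step 2.} \textit{Behavior near $z\in Z$.} Let $\rho_j$ minimize $w_j(r)=r^\alpha\fint_{B_r(z_j)}u_j$ on $[\lambda_j,1/10]$. The solutions rescaled by $\lambda_j$ around $z_j$ converge to an entire solution. Hence $w_j(\rho_j)\to0$ and $\rho_j/\lambda_j\to\infty$. We may assume that $\rho_j\to\rho$.

Rescale by $\rho_j$ around $z_j$ and apply Lemma \ref{neck}. By minimality, the limit satisfies
$$r^\alpha\fint_{B_r}U\ge\fint_{B_1}U,\qquad 0<r<1/(10\rho).$$
So $U$ is unbounded near $0$, and $U=c_1|x|^{2-n}$. As $\alpha<n-2$, the last inequality fails for $r>1$, whence $\rho=1/10$. In the variables of Step 1, this means that $u_j/c_j\to|x-z|^{2-n}$ in $L^1_{loc}(\Rn)$ for some $c_j\to0$.

\textbf{Step 3.} \textit{Conclusion.} Step 2 applies to every point of $Z$ along any subsequence. Therefore $Z=\{z\}$. Outside $z$, the functions $u_j$, and hence $v_j$, tend to $0$ locally uniformly. This contradicts $\min\{M_j(0),M_j(e_j)\}\ge A$.
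\end{proof}

\section{Decay of the boundary flux: proof of Proposition \ref{PC}}

In both cases we have $k>n-1$. Suppose that $(u,v)$ solves \eqref{P}. By Schauder estimates, $u,v\in C^2(\overline{\Rnp})$. For $\xi\in\R^{n-1}$ and $x\in\Rnp$, set
$$F(\xi,r)=\int_{|x'-\xi|<r}u_{x_n}v_{x_n}(x',0)\,dx',\qquad \omega(x)=x_n^{-2}\inf_{B_{x_n/4}(x)}u\ \inf_{B_{x_n/4}(x)}v .$$
The Hopf barrier in $B_{x_n}(x)\setminus B_{x_n/4}(x)$ and \eqref{univ} give
\begin{equation}\label{om}
\omega(x)\le Cu_{x_n}v_{x_n}(x',0),\qquad \omega(x)\le Cx_n^{-k}.
\end{equation}

\textbf{Step 1.} \textit{We claim that}
\begin{equation}\label{fl}
F(\xi,r)\le\frac Cr\int_{B^+_{4r}(\xi)}\omega .
\end{equation}
Take $0\le\phi\in C_c^\infty(B_{2r}(\xi))$, equal to $1$ in $B_r(\xi)$, with $|\nabla\phi|\le C/r$. Since $\dv T=0$, and $T_{nn}=u_{x_n}v_{x_n}$ on the boundary,
\begin{equation}\label{Rel}
F(\xi,r)\le\int_{\partial\Rnp}\phi\,u_{x_n}v_{x_n}=-\int_{\Rnp}Te_n\cdot\nabla\phi .
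\end{equation}
In the case of Proposition \ref{PA}, we have $\fint_{B_{x_n/4}(x)}|T|\le C\omega(x)$. Integrating in $x$ gives \eqref{fl}.

Let now $k=n$. Set $\mathcal B=\{x:x_nM(x)>32A/\eps_1\}$ and $r_z=\eps_1z_n/16$. Let $Z\subset\mathcal B$ be a maximal set such that the balls $B_{4r_z}(z)$, $z\in Z$, are disjoint. Its bounded subsets are finite, because $M$ is locally bounded in $\overline{\Rnp}$. If $y\in\mathcal B$, then $|y-z|<\eps_1z_n$ for some $z\in Z$, and Proposition \ref{PB} in $B_{z_n}(z)$ improves this to $|y-z|<r_z$.

Consequently, if $y\notin\bigcup_ZB_{2r_z}(z)$, the ball $B_{\eps_1y_n/64}(y)$ does not meet $\mathcal B$. Lemma \ref{Har} and \eqref{WH} then give $|T(y)|\le C\omega(y)$. In \eqref{Rel}, we replace $\phi$ by
$$\tilde\phi=\phi-\sum_{z\in Z}\chi_z\,(\phi-\phi(z)),$$
where $\chi_z\in C_c^\infty(B_{3r_z}(z))$ equals $1$ in $B_{2r_z}(z)$ and $|\nabla\chi_z|\le C/r_z$. The boundary values are unchanged, $|\nabla\tilde\phi|\le C/r$, and $\nabla\tilde\phi=0$ in each $B_{2r_z}(z)$. This proves \eqref{fl}.

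\textbf{Step 2.} \textit{Absorption.} We split the integral in \eqref{fl} at the height $\eta r$. By \eqref{om},
$$F(\xi,r)\le C\eta F(\xi,4r)+C\eta^{-k}r^{n-1-k},\qquad 0<\eta<1.$$
We conclude as in \cite{Simon}. For $R>0$, let
$$Q=\sup\big\{r^{k+1-n}F(\xi,r):\ |\xi|+2r\le R\big\},$$
which is finite since $k>n-1$. Cover each ball of this family by $C(n)$ balls of radius $r/8$ centered in it, and apply the last inequality to them. This gives $Q\le C\eta Q+C\eta^{-k}$. Choosing $\eta$ small, we get $Q\le C$, hence $F(0,R/2)\le CR^{n-1-k}\to0$ as $R\to\infty$. This contradicts Hopf's lemma. \qed

\section{Energy bound in all dimensions: proof of Proposition \ref{PD}}

Throughout this section we assume (c) and put $\sigma=\beta/\alpha=(q+1)/(p+1)$. Condition (c) then reads
\begin{equation}\label{cc}
\frac6k>1+\frac{1+\sigma}{2\sqrt\sigma}.
\end{equation}

\subsection{A modified stress tensor}

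For a solution of \eqref{LE}, define
$$\tau=\log\frac v{u^\sigma},\qquad e=\frac uv|\nabla v|^2+\sigma\frac vu|\nabla u|^2,\qquad \mathcal R=\tau\,(v^{p+1}-u^{q+1})\ge0,$$
and $\mu_0=e+\mathcal R+u^{q+1}+v^{p+1}$. Note that $|T|\le C\mu_0$. We write $\tr_W$ for the trace on a subspace $W$.

\begin{lemma}\label{stress}
There is a smooth vector field $Y$ with $|Y|^2\le Cuv(1+\tau^2)\mu_0$ such that $S_0=-T+(\dv Y)I$ satisfies
$$|S_0|\le C\mu_0,\qquad \tr_WS_0\ge c\mu_0\quad\hbox{whenever }\dim W=3.$$
\end{lemma}

\begin{proof}
A direct computation gives
\begin{gather*}
v^{p+1}=\nabla u\cdot\nabla v-\dv(v\nabla u),\qquad u^{q+1}=\nabla u\cdot\nabla v-\dv(u\nabla v),\\
e+\mathcal R=(1+\sigma)\nabla u\cdot\nabla v+\dv\big(\tau(u\nabla v-v\nabla u)\big).
\end{gather*}
Define $\kappa$ by $\frac2k=\frac13+\frac{1+\sigma}{6\sqrt\sigma}+(3+\sigma)\kappa$, so that $\kappa>0$ by \eqref{cc}. Let
$$S_0=\Big(\frac{\nabla u\cdot\nabla v}3+\frac{e+\mathcal R}{6\sqrt\sigma}+\kappa\mu_0\Big)I-\nabla u\otimes\nabla v-\nabla v\otimes\nabla u .$$
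Modulo the three divergences above, the coefficient of $I$ equals $\frac2k\nabla u\cdot\nabla v$, and so does the coefficient of $I$ in $-T$. Thus $S_0=-T+(\dv Y)I$, where $Y$ is a fixed linear combination of $v\nabla u$, $u\nabla v$ and $\tau(u\nabla v-v\nabla u)$. The bounds for $|Y|$ and $|S_0|$ follow.

If $\Pi$ is the orthogonal projection onto $W$, then $2\Pi-I$ is an isometry. Therefore
$$2\,\Pi\nabla u\cdot\nabla v\le\nabla u\cdot\nabla v+|\nabla u||\nabla v|\le\nabla u\cdot\nabla v+\frac e{2\sqrt\sigma},$$
and $\tr_WS_0\ge3\kappa\mu_0$.
\end{proof}

\subsection{A heat flow estimate}

The next lemma says that the density $\mu$ is spread out almost as well as a measure of dimension $n-2$.

\begin{lemma}\label{heat}
Let $\mu$ be a continuous probability density with compact support. Let $S$ be a continuous field of symmetric matrices such that $|S|\le\Lambda\mu$, and $\tr_WS\ge\mu/\Lambda$ whenever $\dim W=3$. Set $\mu_t=e^{t\Delta}\mu$ and $S_t=e^{t\Delta}S$, and assume that
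$$\int\frac{|\dv S_t|^2}{\mu_t}\le D,\qquad t_0\le t\le1.$$
For each $\gamma\in(0,1)$ there exist $\delta,C>0$, depending only on $n,\Lambda,\gamma$, such that
$$\int\mu_t^{1+\delta}\le C(1+D)\,t^{-\delta(1+\gamma)},\qquad t_0\le t\le1.$$
\end{lemma}

\begin{proof}
Let $\eta\in(0,1)$ and $0<\delta\le1/n$. Put $\Sigma=S_t/\mu_t$, $\ell=\nabla\log\mu_t$ and $d\nu=\mu_t^{1+\delta}dx$. The integrations by parts below are justified by the Gaussian decay of $\mu_t$ and the polynomial growth of $\ell$, $\Sigma$ and their derivatives.

We have $|\Sigma|\le\Lambda$, and at most two eigenvalues of $\Sigma$ are smaller than $1/(3\Lambda)$. For $L=L(n,\Lambda,\eta)$ large, the matrix $\Psi=(I+L\Sigma^2)^{-1}>0$ thus satisfies
$$\tr\Psi\le2+2\eta,\qquad I\le\Psi+L\Sigma^2,\qquad |\nabla\Psi|\le C_\eta|\nabla\Sigma| .$$
Since $e^{|x|^2/4t}\mu_t$ is log-convex, we have $\nabla\ell\ge-I/(2t)$. Hence
$$(1+\delta)\int\Psi\ell\cdot\ell\,d\nu=-\int(\Psi:\nabla\ell+\dv\Psi\cdot\ell)\,d\nu\le\frac{1+\eta}t\int d\nu+C_\eta\int|\nabla\Sigma||\ell|\,d\nu .$$
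Moreover, $\Sigma\ell=\mu_t^{-1}\dv S_t-\dv\Sigma$ and $\mu_t^\delta\le t^{-1/2}$. We deduce that
\begin{equation}\label{fish}
(1-\eta)\int|\ell|^2d\nu\le\frac{1+\eta}t\int d\nu+C_\eta\int|\nabla\Sigma|^2d\nu+C_\eta Dt^{-1/2},
\end{equation}
with $C_\eta$ independent of $\delta$.

Now let $\eta'=\eta/\Lambda^2$, $B=1-\eta'|\Sigma|^2\in[1-\eta,1]$ and $\Phi(t)=\int B\,d\nu$. From $\partial_t\Sigma=\Delta\Sigma+2\ell\cdot\nabla\Sigma$, we compute
$$-\Phi'=\int\big(\delta(1+\delta)B|\ell|^2+2\delta\,\ell\cdot\nabla B-2\eta'|\nabla\Sigma|^2\big)d\nu\le\int\big(\delta(1+5\delta)|\ell|^2-\eta'|\nabla\Sigma|^2\big)d\nu .$$
We insert \eqref{fish}, and choose first $\eta$ and then $\delta$ small. The terms in $\nabla\Sigma$ are absorbed, and
$$-\Phi'\le\delta(1+\gamma)t^{-1}\Phi+CDt^{-1/2}.$$
Since $\Phi(1)\le1$, integration over $(t,1)$ gives the result.
\end{proof}

\subsection{A conditional energy estimate}

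\begin{lemma}\label{cond}
Let $K\ge1$ and $0<\eps\le1$. Let $(u,v)$ solve \eqref{LE} in $B_{20}$, with $m(0,1)\le K\eps$, and suppose that
\begin{equation}\label{nobad}
m(y,\rho)\le\eps\ \Longrightarrow\ M(y)\le1/\rho,\qquad\hbox{for all }y\in B_4,\ \rho\le1/2.
\end{equation}
Then $\int_{B_1}\mu_0\le C(K)\eps^{\alpha+\beta}$.
\end{lemma}

\begin{proof}
Constants may depend on $K$, but not on $\eps$. Set $\hat u=\eps^{-\alpha}u$, $\hat v=\eps^{-\beta}v$ and $E(s)=\eps^{-\alpha-\beta}\int_{B_s}\mu_0$. By \eqref{WH}, the functions $\hat u,\hat v$ are bounded in $L^{1+1/2n}(B_{15})$, and their Laplacians in $L^1(B_{15})$.

\textbf{Step 1.} \textit{The regular set.} Fix $c_0=c_0(n,p,q)>0$ so small that $m(y,\theta)\le c_0\eps$ implies $m(z,\theta/2)\le\eps$ for all $z\in B_{\theta/2}(y)$. For $\theta\le1/2$, let
$$\mathcal A_\theta=\{y\in B_2:\ m(y,\theta)>c_0\eps\}.$$
By \eqref{nobad} and Lemma \ref{Har},
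\begin{equation}\label{reg}
M\le C\eps/\theta\quad\hbox{and}\quad\mu_0\le C\theta^{-2}uv(1+|\tau|)\qquad\hbox{in }B_2\setminus\mathcal A_\theta .
\end{equation}

\textbf{Step 2.} \textit{Covering of $\mathcal A_\theta$.} Writing $\hat u$ as a Newtonian potential plus a harmonic function, we get
\begin{equation}\label{pot}
\fint_{B_\theta(y)}\hat u\le C+C\sum_{r=2^i\theta\le1}r^{2-n}\int_{B_r(y)}|\Delta\hat u|,\qquad y\in B_2,
\end{equation}
where $i\ge0$, and similarly for $\hat v$. Let $\theta$ be small and $y\in\mathcal A_\theta$. Since $\beta\le\alpha$, one of the radii $r$ in \eqref{pot} satisfies
$$\int_{B_r(y)}(|\Delta\hat u|+|\Delta\hat v|)\ge c\,r^{n-2}\theta^{-\beta}/|\log\theta| .$$
By Vitali's lemma, $\mathcal A_\theta$ is thus covered by sets $\mathcal O_r$, $r=2^i\theta\le1$, where $\mathcal O_r$ is a union of $N_r$ balls of radius $5r$ and
\begin{equation}\label{cov}
N_r\,r^{n-2}\le C\theta^\beta|\log\theta| .
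\end{equation}

\textbf{Step 3.} \textit{The lower order term.} Let $w=\sqrt{\hat u\hat v}$. It is bounded in $L^1(B_2)$, and $|\nabla w|^2\le C\eps^{-\alpha-\beta}e$. As $\tau=\log\hat v-\sigma\log\hat u$, we have
$$\hat u\hat v(1+\tau^2)\le C\big(1+\hat u^{1+1/2n}+\hat v^{1+1/2n}+w^{2+1/n}\big).$$
The Gagliardo-Nirenberg inequality then gives
\begin{equation}\label{low}
\int_{B_s}\hat u\hat v(1+\tau^2)\le C(1+E(s))^{1-\frac1{n+2}},\qquad 1\le s\le2.
\end{equation}

\textbf{Step 4.} \textit{Conclusion.} By the iteration lemma, it suffices to show that if $1\le s<s+h\le2$ and $E(s+h)\le2E(s)$, then $E(s)\le Ch^{-N}$. We may assume that $E(s)$ is large, and we define $\theta$ by $\theta^4=E(s)^{-1/(n+2)}$.

Let $\chi\in C_c^\infty(B_{s+h})$, with $0\le\chi\le1$, $\chi=1$ in $B_s$ and $|\nabla\chi|\le C/h$. Set
$$J=\int\chi^2\mu_0,\qquad \mu=\chi^2\mu_0/J,\qquad S=\chi^2S_0/J .$$
By \eqref{low}, we have $\int_{B_{s+h}}uv(1+\tau^2)\le C\theta^4J$. Lemma \ref{stress} gives
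$$J\dv S=-T\nabla\chi^2-\nabla(Y\cdot\nabla\chi^2)+\nabla\dv(\chi^2Y).$$
For any $\Theta$ vanishing where $\mu$ does, the Cauchy-Schwarz inequality applied to the heat kernel yields
$$\int\frac{|D^je^{t\Delta}\Theta|^2}{\mu_t}\le Ct^{-j}\int\frac{|\Theta|^2}\mu,\qquad j=0,1,2 .$$
Therefore, for $\theta^2\le t\le1$,
$$\int\frac{|\dv S_t|^2}{\mu_t}\le C\big(h^{-2}+t^{-1}h^{-2}\theta^4+t^{-2}\theta^4\big)\le Ch^{-2}.$$
We apply Lemma \ref{heat} with $\gamma=\beta/4$ and $t=r^2$. By H\"older's inequality and \eqref{cov},
$$\int_{\mathcal O_r}\mu\le C\int_{\mathcal O_r}\mu_{r^2}\le Ch^{-2}\big(N_rr^{n-2-\beta/2}\big)^{\frac\delta{1+\delta}}\le Ch^{-2}\big(\theta^{\beta/2}|\log\theta|\big)^{\frac\delta{1+\delta}} .$$
There are at most $C|\log\theta|$ radii, and \eqref{reg} gives $\int_{B_2\setminus\mathcal A_\theta}\mu\le C\theta^2$. Since $\int\mu=1$, we obtain $1\le Ch^{-2}\theta^{\delta'}$ for some $\delta'>0$. That is, $E(s)\le Ch^{-N}$.
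\end{proof}

\subsection{Proof of Proposition \ref{PD}}

Let $\eps$ be small. Call a pair $(x,r)$ \emph{bad} if $m(x,r)\le\eps$ and $M(x)>1/r$. Suppose that $(0,1)$ is bad for some solution in $B_{20}$.

As long as possible, we replace the current bad pair $(x,r)$ by a bad pair $(y,\rho)$ with $y\in B_{4r}(x)$ and $\rho\le r/2$. The balls $B_{20r}(x)$ decrease, and the centers stay in $\overline B_8$, where $M$ is bounded. So the process stops. After rescaling, we may thus assume that $(0,1)$ is bad and that \eqref{nobad} holds.

Lemma \ref{cond} with $K=1$ and H\"older's inequality give
$$\int_{B_1}v^p\le C\eps^{\frac{(\alpha+\beta)p}{p+1}},\qquad \int_{B_1}u^q\le C\eps^{\frac{(\al+\beta)q}{q+1}} .$$
Since $p\beta>\alpha$ and $q\alpha>\beta$, the right-hand sides are respectively $o(\eps^\alpha)$ and $o(\eps^\beta)$ as $\eps\to0$. By \eqref{pot}, we get $m(0,\theta)\le C\theta\eps+C(\theta)\,o(\eps)$. Fixing $\theta$ small and then taking $\eps$ small, we have $0\notin\mathcal A_\theta$. Then \eqref{reg} gives $M(0)\le C\eps/\theta<1$, a contradiction.

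This proves \eqref{R} for some $\eps_0\in(0,1)$. Consequently, \eqref{nobad} holds with $\eps=\eps_0$ for every solution in $B_{20}$. Estimate \eqref{E} now follows from \eqref{univ} and Lemma \ref{cond}. \qed

\section{Vertical intervals: proof of Proposition \ref{PE}}

Let $G(x,y)=\Gamma(x-y)-\Gamma(x-y^*)$, with $y^*=(y',-y_n)$, be the Green function of $\Rnp$. We use the same letter for the Green operator, and we write $f=v^p$, $g=u^q$. By \cite[Lemma 2.1]{CHZ}, every solution of \eqref{P} satisfies
\begin{equation}\label{G}
u=Gf,\quad v=Gg,\qquad \int_{B_R^+}x_nf\le CR^{n-1-\alpha},\quad\int_{B_R^+}x_ng\le CR^{n-1-\beta}\qquad(R>0).
\end{equation}
For $L\ge1$, we denote by $\mathcal S_L$ the set of solutions of \eqref{P} such that $M\le2$ in $\{|x'|\le L,\ x_n\le1/2\}$.

\subsection{Monotone limits}

Let $(u_j,v_j)\in\mathcal S_{L_j}$ with $L_j\to\infty$. By \eqref{E}, the functions $u_j^{q+1}+v_j^{p+1}$ are bounded in $L^1_{loc}(\overline{\Rnp})$. Along a subsequence, $(u_j,v_j)$ and $(u_j^q,v_j^p)$ therefore converge in $L^1_{loc}(\overline{\Rnp})$. The limit $(u,v)$ is a pair of nonnegative superharmonic functions, possibly unbounded, which inherits \eqref{G} and the rescaled forms of \eqref{univ} and \eqref{E}.

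\begin{lemma}\label{mono}
If $u$ or $v$ is nondecreasing in $x_n$, then $u_j,v_j\to0$ locally uniformly in $\overline{\Rnp}$.
\end{lemma}

\begin{proof}
It is enough to show that each $x_0\in\Rnp$ has arbitrarily small radii $r$ with $m(x_0,r)<\eps_0$. Indeed, \eqref{R} and the definition of $\mathcal S_L$ then show that $M_j$ is locally bounded in $\overline{\Rnp}$. The convergence is thus locally uniform, and $(u,v)$ is a nonnegative classical solution of \eqref{P}. We shall see that both components are nondecreasing in $x_n$. By \cite[Theorem 1.1]{LS2}, any such solution is trivial.

We may assume that $u,v>0$ and, for instance, that $v$ is nondecreasing. For $h>0$ we have $G(x+he_n,y+he_n)>G(x,y)$. So \eqref{G} gives
$$u(\cdot+he_n)-u\ge G\big(f(\cdot+he_n)-f\big)+c$$
on compact subsets of $\Rnp$, with $c>0$. Hence $u$ is nondecreasing too. Set $w_1=u(\cdot+e_n)-u$ and $w_2=v(\cdot+e_n)-v$. Fix a small ball $B=B_{2r_0}(x_0)$, and let $a=v^{p-1}1_B$, $b=u^{q-1}1_B$. By convexity,
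\begin{equation}\label{jac}
w_1\ge c+pG(aw_2),\qquad w_2\ge c+qG(bw_1)\qquad\hbox{a.e.\ in }B.
\end{equation}

\textbf{Step 1.} \textit{Comparison.} Let $\chi\in C_c^\infty(B)$, with $0\le\chi\le1$ and $\chi=1$ in $B_{r_0}(x_0)$. By \eqref{univ}, we have $\int_{B_r(x)}f\le Cr^{n-2-\alpha}$ for $x\in B$ and $r$ small. Since $\alpha<1$, it follows that
$$\chi u-G(\chi f)=\int G(\cdot,y)(\chi-\chi(y))f(y)\,dy$$
is bounded in $B$. Thus $\chi u\le C_0+G(a\chi v)$ in $B$, and likewise $\chi v\le C_0+G(b\chi u)$. With $K=C_0/c$, the functions $Z_1=(\chi u-Kw_1)_+$ and $Z_2=(\chi v-Kw_2)_+$ satisfy $Z_1\le G(aZ_2)$ and $Z_2\le G(bZ_1)$ in $B$. By the Cauchy-Schwarz inequality and \eqref{jac},
$$\int bZ_1^2\le\int b\,G(aw_2)\,G\Big(\frac{aZ_2^2}{w_2}\Big)\le\frac1p\int G(bw_1)\frac{aZ_2^2}{w_2}\le\frac1{pq}\int aZ_2^2,$$
and symmetrically. Both integrals are finite by \eqref{E}, so they vanish. We have proved that, for $r=r_0$ and some $\kappa>0$,
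\begin{equation}\label{dom}
w_1\ge\kappa u,\qquad w_2\ge\kappa v\qquad\hbox{a.e.\ in }B_r(x_0).
\end{equation}

\textbf{Step 2.} \textit{Improvement.} Suppose that $m(x_0,r)\ge\eps_0$ for all small $r$. By \eqref{WH} and the equations, we then have $u\ge cr^{-\alpha}$ and $v\ge cr^{-\beta}$ in $B_r(x_0)$.

Let $G_r$ be the Green operator of this ball. If \eqref{dom} holds, then $-\Delta(w_1-\kappa u)\ge(p-1)\kappa f$ there, so that $w_1-\kappa u\ge(p-1)\kappa\,G_rf$. In $B_{r/2}(x_0)$ we have $G_rf\ge cr^{-\alpha}$, whereas the harmonic function $u-G_rf\ge0$ is at most $Cr^{-\alpha}$ by \eqref{univ}. Hence $G_rf\ge cu$ in $B_{r/2}(x_0)$, and the same argument applies to $v$.

So \eqref{dom} holds with $r/2$ and $(1+c)\kappa$ in place of $r$ and $\kappa$, where $c>0$ is independent of $r$ and $\kappa$. By iteration, $r^\alpha\fint_{B_r(x_0+e_n)}u$ is unbounded as $r\to0$. This contradicts \eqref{univ}.
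\end{proof}

\subsection{The balance of vertical forces}

Let $(u,v)$ solve \eqref{P}. For $x'\in\R^{n-1}$ and $t>0$, call a component $I$ of $\{s>0:f(x',s)>t\}$ \emph{low} if it is bounded and its midpoint is less than $\lambda$. Set
$$f_\lambda(x)=\int_0^\infty\sum_{I\ \rm low}1_I(x_n)\,dt,$$
and define $g_\lambda$ in the same way. Then $0\le f_\lambda\le f$, $f_\lambda=0$ for $x_n\ge2\lambda$, and $f-f_\lambda$ is nondecreasing in $x_n$ on $(0,\lambda)$.

For $\lambda\ge1$, we say that $z\in\mathbb Z^{n-1}$ is \emph{$\lambda$-marked} if $\sup_{B_1^+(z)}M\ge1$, or if neither $f_\lambda$ nor $g_\lambda$ vanishes identically in $\{|x'-z|\le4n\lambda\}$. Let $\mathcal N(\lambda,R)$ be the number of $\lambda$-marked points with $|z|\le R$.

\begin{lemma}\label{force}
Let $\lambda\ge1$, $R\ge4n\lambda$ and $(u,v)\in\mathcal S_{4R}$. Then
$$\iint_{|x'|\le R,\ |x-y|\le3n\lambda}x_ny_n\,f_\lambda(x)g_\lambda(y)\,dxdy\le\frac{C(\lambda)}R\,\mathcal N(\lambda,3R).$$
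\end{lemma}

\begin{proof}
Let $\phi=\phi(x')\ge0$ be equal to $1$ for $|x'|\le R$ and to $0$ for $|x'|\ge2R$, with $|\nabla\phi|\le C/R$. The function $v$ takes the same value at both ends of a low interval of $f$. Hence $\int\phi f_\lambda v_{x_n}=0$.

The function $g-g_\lambda$ is a superposition of indicators of intervals $J$ which are unbounded or have midpoint at least $\lambda$. For $x'\ne y'$, the kernel $K(s)=\Gamma(x'-y',s)$ is even, integrable and decreasing in $|s|$. So $s\mapsto\int_JK(s-t)\,dt$ is symmetric decreasing about the midpoint of $J$, or increasing if $J$ is unbounded. Also, $s\mapsto-\int_JK(s+t)\,dt$ is increasing for $s>0$. It follows that $G(g-g_\lambda)$ is at least as large at the upper end of a low interval as at its lower end. Therefore $\int\phi f_\lambda\,\partial_{x_n}Gg_\lambda\le0$. Exchanging the roles of $f$ and $g$ and adding, we obtain
\begin{equation}\label{bal}
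\iint f_\lambda(x)g_\lambda(y)\,\mathcal K(x,y)\,dxdy\le0,\qquad \mathcal K=\phi(x')\partial_{x_n}G+\phi(y')\partial_{y_n}G .
\end{equation}
The integral converges absolutely by \eqref{G}.

Put $d=|x-y|$ and $d_*=|x-y^*|$, so that $d_*^2=d^2+4x_ny_n$. We have
$$\partial_{x_n}G=c\Big(\frac{x_n+y_n}{d_*^n}-\frac{x_n-y_n}{d^n}\Big)\ge\frac{2c\,y_n}{d^n}\Big(1-\frac{nx_n(x_n+y_n)}{d^2}\Big).$$
Let $x_n,y_n\le2\lambda$. If $d>3n\lambda$, this inequality and its symmetric counterpart give $\mathcal K\ge0$. If $d\le3n\lambda$, then
$$\mathcal K\ge c(\lambda)\,\phi(x')\,x_ny_n-C|\phi(x')-\phi(y')|\,d^{1-n}.$$
The last term is at most $CR^{-1}d^{2-n}$ in absolute value. It contributes to \eqref{bal} only if $x'$ lies in the unit cube centered at a $\lambda$-marked point $z$ with $|z|\le3R$.

For such $x$, we have $\int_{d\le3n\lambda}g(y)d^{2-n}dy\le C(\lambda)(1+v(x))$. This follows from \eqref{G} and the bound $M\le2$ near the boundary, since $G\ge c(\lambda)d^{2-n}$ when $x_n,y_n\ge1/8$. By \eqref{E} and the same bound, the integral of $f(1+v)$ over the part of $\{x_n\le2\lambda\}$ above each cube is at most $C(\lambda)$. The lemma follows.
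\end{proof}

\begin{lemma}\label{mass}
For each $\lambda\ge1$ there is $L=L(\lambda)\ge\lambda$ with the following property. If $(u,v)\in\mathcal S_L$ and the origin is $\lambda$-marked, then
$$\int_{|x'|\le L}x_nf_L\ge\frac1L,\qquad \int_{|x'|\le L}x_ng_L\ge\frac1L .$$
\end{lemma}

\begin{proof}
Otherwise there are solutions $(u_j,v_j)\in\mathcal S_j$ for which the origin is $\lambda$-marked and one of these integrals, with $L=j$, is less than $1/j$. Since $f-f_L$ and $g-g_L$ are nondecreasing in $x_n$ on $(0,L)$, a subsequence has a limit with a nondecreasing component. By Lemma \ref{mono}, $u_j,v_j\to0$ locally uniformly. In particular $\sup_{B_1^+}M_j<1$ for large $j$.

The sum $s_j=u_j+v_j$ solves $-\Delta s_j=c_js_j$, where $0\le c_j\le u_j^{q-1}+v_j^{p-1}\to0$ locally uniformly. By the boundary Harnack inequality (see \cite{Sir}), $s_j/s_j(e_n)$ is locally bounded in $\overline{\Rnp}$. Along a subsequence, $(u_j,v_j)/s_j(e_n)$ thus converges in $C^1_{loc}(\overline{\Rnp})$ to a pair of nonnegative harmonic functions vanishing on the boundary. This pair is $(\vartheta x_n,(1-\vartheta)x_n)$ for some $\vartheta\in[0,1]$.

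For large $j$, one of $u_j,v_j$ is therefore increasing in $x_n$ in $\{|x'|\le4n\lambda,\ x_n\le2\lambda\}$, and has no low interval there. So the origin is not $\lambda$-marked, a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{PE}}

Suppose that \eqref{P} has a solution. For $\xi\in\partial\Rnp$, let $H(\xi)$ be the unique $r>0$ such that $r\sup_{B_r^+(\xi)}M=1$. The function $H$ is locally bounded away from zero. By the doubling argument of \cite{PQS}, for each $j$ there is $\xi_j$ such that $H(\xi)\ge H(\xi_j)/2$ whenever $|\xi-\xi_j|\le jH(\xi_j)$. Rescaling around $\xi_j$, we obtain a solution in $\mathcal S_j$ with $\sup_{B_1^+}M=1$. For this solution, the origin is $1$-marked.

Let $\lambda\ge1$ and $L=L(\lambda)$, and assume $R\ge4nL$ and $j\ge8R$. We apply Lemma \ref{mass} at each $\lambda$-marked point $z$ with $|z|\le R$. The cylinders $\{|x'-z|\le L\}$ have bounded overlap, so Lemma \ref{force}, with $L$ and $2R$ in place of $\lambda$ and $R$, gives
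$$\mathcal N(\lambda,R)\le\frac{C(\lambda)}R\,\mathcal N(L,6R).$$
Set $\lambda_0=1$ and $\lambda_{i+1}=L(\lambda_i)$, and use this inequality $n$ times. For $R\ge4n\lambda_n$ and $j\ge8\cdot6^nR$, we get
$$1\le\mathcal N(1,R)\le CR^{-n}\,\mathcal N(\lambda_n,6^nR)\le CR^{-1},$$
because there are at most $CR^{n-1}$ lattice points in a ball of radius $6^nR$. Since $C$ is independent of $R$ and $j$, this is impossible for $R$ large. \qed

\section{Proof of Theorems \ref{T1} and \ref{T2}}

\begin{proof}[Proof of Theorem \ref{T2}]
Cases (a) and (b) follow from Proposition \ref{PC}. In case (c), we may assume $n\ge4$, since (b) holds when $n=3$. By \eqref{cc} we have $k<3$, hence $\alpha<1$. Propositions \ref{PD} and \ref{PE} then give the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For $n=3$, condition (b) is always satisfied. A solution in dimension $n<3$ would give one in dimension three by adding dummy tangential variables.
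\end{proof}

\end{document}
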